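\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage{float}
\usepackage{tikz}
\usepackage[labelfont=bf]{caption}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}
\title{\large \textbf{ISOPERIMETRY BY INFLATION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Marshall-Stevens and Niu proved that a separating hypersurface which uniquely minimises area in a neighbourhood of itself bounds an isoperimetric region for some metric. We give a short proof, by one conformal change and a direct comparison, which applies equally to singular hypersurfaces.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: introduction}

Isoperimetric regions in a closed Riemannian manifold are hard to identify, because a candidate must be compared with every set of the same volume, however far away its boundary lies. Marshall-Stevens and Niu showed in \cite[Theorem 1]{MN26} that local information suffices if one may alter the metric: a smooth, closed, connected, separating hypersurface which is uniquely homologically area-minimising in a tubular neighbourhood bounds an isoperimetric region for some metric. Their proof, which builds on \cite{N24}, inserts long cylinders on both sides of the hypersurface. It then uses the existence and regularity of isoperimetric regions, a mean curvature bound independent of the length of the cylinders, the monotonicity formula, and a homological analysis of the boundary components of a minimiser. This method is adapted to non-zero constant mean curvature in \cite{MN26b}, and we know of no other proof.

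\bigskip

Here we prove their result without any of these ingredients, using only basic properties of Caccioppoli sets and the relative isoperimetric inequality on two fixed smooth domains (see Theorem \ref{thm: inflation}). The new metric is conformal to the old one and equal to it near the hypersurface. Singularities are allowed, the conditions on the neighbourhood in \cite[Corollary 1]{MN26} are not needed, and local uniqueness is used only to obtain global uniqueness. As a consequence, every smooth separating hypersurface is an isoperimetric boundary for some metric in each conformal class (see Theorem \ref{thm: conformal classes}).

\bigskip

The idea of making the metric very large away from the hypersurface was suggested by Morgan in \cite[Section 13.2]{M16}, and conformal changes were used to produce homological minimisers by Smale \cite{S99,S00} and Zhang \cite{Z17}. The estimate \eqref{eqn: key} below is a classical trace inequality, of the kind studied by Burago and Maz'ya \cite{BM69}. Our contribution is the comparison argument showing that this estimate is all that Morgan's suggestion requires.

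\subsection{Strategy}

Let $\Sigma$ be the hypersurface, minimising in a neighbourhood $V$. We fill almost all of each side of $\Sigma$ with a smooth connected domain, $W^\pm$, and multiply lengths in these domains by a large constant $\lambda$ (see Figure \ref{fig: inflation}). Given a competitor, we round it off in each of $W^\pm$ to either the empty set or the whole domain, whichever is nearer in volume. If $p$ is the perimeter of the competitor in $W^+\cup W^-$ for the old metric, then rounding adds at most $Cp$ to the old perimeter, with $C$ independent of $\lambda$, while the change of metric adds at least $(\lambda^n-1)p$. The volume constraint forces the two domains to be rounded in opposite ways. The rounded set, or its complement, is therefore a competitor for the local problem in $V$, where $\Sigma$ is known to minimise.

\begin{figure}[H]
\centering
\captionsetup{justification=justified,margin=1cm}
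\begin{tikzpicture}[line width=0.75pt]
\draw (-5,0) -- (5,0);
\draw (-5,2) -- (-1.5,2) .. controls (-1,2) and (-1.1,0.6) .. (-0.6,0.6) -- (0.6,0.6) .. controls (1.1,0.6) and (1,2) .. (1.5,2) -- (5,2);
\draw[dashed] (-1.5,0) -- (-1.5,2);
\draw[dashed] (1.5,0) -- (1.5,2);
\fill (0,0) circle (2pt);
\node[below] at (0,0) {$\Sigma$};
\node at (-3.3,1) {$W^-$};
\node at (3.3,1) {$W^+$};
\node[above] at (-3.3,2) {$u=\lambda$};
\node[above] at (3.3,2) {$u=\lambda$};
\node[above] at (0,0.65) {$u=1$};
\draw[<->] (-2.4,-0.75) -- (2.4,-0.75) node[midway,below] {$V$};
\end{tikzpicture}
\caption{The conformal factor $u$. Its shape between $\Sigma$ and $W^\pm$ is irrelevant, provided that $1\le u\le\lambda$.}
\label{fig: inflation}
\end{figure}

Section \ref{sec: inflation} contains the statement and proof of Theorem \ref{thm: inflation}. In Section \ref{sec: applications} we apply it, first to smooth hypersurfaces and then to singular ones.

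\subsection{Notation}\label{subsec: notation}

Our conventions, and the standard facts that we use, are as follows:

\begin{itemize}
\item $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n+1\ge2$. A \textbf{hypersurface} is a non-empty closed set $\Sigma\subset M$ of finite area which is a smooth embedded $n$-manifold outside a closed set of Hausdorff dimension at most $n-7$. It is \textbf{separating} if $M\setminus\Sigma$ has exactly two components, $\Omega^\pm$, and $\partial\Omega^\pm=\Sigma$. A \textbf{smooth domain} is the interior of a compact, connected, codimension-zero submanifold with smooth boundary.

\item $\mathcal{C}(M)$ is the collection of \textbf{Caccioppoli sets}. For $E\in\mathcal{C}(M)$ we write $\partial^*E$ for the reduced boundary, $\nu_E$ for its outer unit normal, $\Per_g(E;U)=\mathcal{H}^n_g(\partial^*E\cap U)$, and $\Per_g(E)=\Per_g(E;M)$. We use the divergence theorem on $E$, the invariance of perimeter under complements, and the inequality $\Per_g(E\Delta G)\le\Per_g(E)+\Per_g(G)$; see \cite[Chapter 3]{AFP00}. For a conformal metric $h=u^2g$ we have
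\[
\Vol_h(E)=\int_E u^{n+1}\,dV_g,\qquad \Per_h(E)=\int_{\partial^*E}u^n\,d\mathcal{H}^n_g.
\]
An \textbf{isoperimetric region} is a set with the least perimeter among Caccioppoli sets of its volume.

\item A separating hypersurface $\Sigma$ is \textbf{minimising} in an open set $V\supset\Sigma$ if
\begin{equation}\label{eqn: local}
\Per_g(F)\ge\Per_g(\Omega^-)
\end{equation}
for every $F\in\mathcal{C}(M)$ that agrees with $\Omega^-$ outside a compact subset of $V$. It is \textbf{uniquely minimising} if, in addition, equality holds only when $F$ is one of $\Omega^\pm$ up to a null set. For such $F$, the cycle $\partial[F]$ has mass $\Per_g(F)$ and is homologous in $V$ to $\Sigma=\partial[\Omega^-]$, through the chain $[F]-[\Omega^-]$. Hence a (uniquely) homologically area-minimising hypersurface in $V$ is (uniquely) minimising in $V$. Here coefficients are in $\mathbb{Z}_2$, or in $\mathbb{Z}$ when $V$ is oriented; a tubular neighbourhood of a smooth separating $\Sigma$ is orientable exactly when $\Sigma$ is.

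\item The \textbf{relative isoperimetric inequality} says that for each smooth domain $D\subset M$ there is $c>0$ with
\begin{equation}\label{eqn: relative}
\Vol_g(G)\le c\,\Per_g(G;D)
\end{equation}
for all Caccioppoli sets $G\subset D$ with $\Vol_g(G)\le\frac12\Vol_g(D)$. The usual Euclidean proof (cf.~\cite[Section 3.4]{AFP00}) applies: if no $c$ worked, the compactness of $BV(D)\hookrightarrow L^1(D)$ would give functions $1_{G_j}/\Vol_g(G_j)$ converging in $L^1(D)$ to a non-zero constant, although each vanishes on at least half of $D$.
\end{itemize}

\section{Inflation}\label{sec: inflation}

The following contains \cite[Theorem 1]{MN26}, which is the case where $\Sigma$ is smooth and $V$ is a tubular neighbourhood.

\begin{theorem}\label{thm: inflation}
Let $\Sigma\subset M$ be a separating hypersurface, possibly singular, which is minimising (for instance, homologically area-minimising) in an open neighbourhood, $V$, of $\Sigma$ in $(M,g)$. Then there is a smooth function $u\ge1$, equal to $1$ near $\Sigma$, such that $\Omega^\pm$ are isoperimetric regions for $h=u^2g$. If $\Sigma$ is uniquely minimising in $V$, then every isoperimetric region in $(M,h)$ of volume $\Vol_h(\Omega^-)$ is one of $\Omega^\pm$ up to a null set.
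\end{theorem}

\begin{proof}
We first note that for each smooth domain $D$ there is $C>0$ such that
\begin{equation}\label{eqn: key}
\Vol_g(G)+\Per_g(G)\le C\,\Per_g(G;D)
\end{equation}
for all Caccioppoli sets $G\subset D$ with $\Vol_g(G)\le\frac12\Vol_g(D)$. Indeed, extend the outer unit normal of $\partial D$ to a smooth vector field $X$ on $M$ with $|X|_g\le1$. On $\partial^*G\cap\partial D$ we have $\nu_G=X$, since the tangent half-space of $G$ is contained in that of $D$. The divergence theorem thus gives $\int_G\mathrm{div}_gX\,dV_g\ge\Per_g(G;\partial D)-\Per_g(G;D)$. Hence
\[
\Per_g(G)\le2\,\Per_g(G;D)+\sup|\mathrm{div}_gX|\,\Vol_g(G),
\]
and \eqref{eqn: key} follows from \eqref{eqn: relative}.

\bigskip

Next we define the metric. Each connected open set $\Omega^\pm$ is exhausted by smooth domains (take components of regular superlevel sets of cutoff functions). As $\Omega^\pm\setminus V$ is compact and $\Sigma$ has zero volume, we can choose smooth domains $W^\pm\subset\subset\Omega^\pm$ whose union, $W$, satisfies
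\[
M\setminus W\subset V\quad\text{and}\quad\Vol_g(M\setminus W)<\frac v2,\quad\text{where } v=\min_\pm\Vol_g(W^\pm).
\]
Let $A=\Per_g(\Omega^-)$, let $C$ be a constant for which \eqref{eqn: key} holds on both $W^\pm$, and fix $\lambda>1$ with
\begin{equation}\label{eqn: lambda}
\lambda^n>\max\{1+C,\ 2CA/v\}.
\end{equation}
Take any smooth $u:M\to[1,\lambda]$ with $u=\lambda$ on $W$ and $u=1$ near $\Sigma$, and set $h=u^2g$. Then $\Per_h(\Omega^\pm)=A$ and $\Vol_h(\Omega^\pm)\ge\lambda^{n+1}v$.

\bigskip

Now let $E\in\mathcal{C}(M)$ satisfy $\Vol_h(E)=\Vol_h(\Omega^-)$ and $\Per_h(E)\le A$, and write $p=\Per_g(E;W)$. Since $u\ge1$ on $M$ and $u=\lambda$ on $W$,
\begin{equation}\label{eqn: gain}
\lambda^np\le\Per_g(E)+(\lambda^n-1)p\le\Per_h(E)\le A.
\end{equation}
For each sign, let $G^\pm$ be whichever of $W^\pm\cap E$ and $W^\pm\setminus E$ has the smaller $g$-volume (either one in case of a tie), so that $\Per_g(G^\pm;W^\pm)=\Per_g(E;W^\pm)$. By \eqref{eqn: key}, \eqref{eqn: lambda} and \eqref{eqn: gain}, the set $G=G^+\cup G^-$ satisfies
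\begin{equation}\label{eqn: cost}
\Vol_g(G)+\Per_g(G)\le Cp<\frac v2.
\end{equation}

The rounded set $F=E\Delta G$ contains either all or none of each of $W^\pm$. If it contained neither domain then $E$ would lie in $G\cup(M\setminus W)$, and if it contained both then $M\setminus E$ would. Both cases are impossible, because $E$ and $M\setminus E$ have $h$-volumes $\Vol_h(\Omega^-)$ and $\Vol_h(\Omega^+)$, whereas
\begin{equation}\label{eqn: volume}
\Vol_h\bigl(G\cup(M\setminus W)\bigr)<\lambda^{n+1}\Bigl(\frac v2+\frac v2\Bigr)\le\Vol_h(\Omega^\pm).
\end{equation}
We have no further use for the volume constraint. After replacing $E$ and $F$ by their complements if necessary, we may thus assume that $F\cap W=W^-$.

\bigskip

Then $F$ agrees with $\Omega^-$ outside the compact set $M\setminus W\subset V$, so \eqref{eqn: local}, \eqref{eqn: cost} and \eqref{eqn: gain} give in turn
\begin{equation}\label{eqn: chain}
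A\le\Per_g(F)\le\Per_g(E)+Cp\le\Per_h(E)-(\lambda^n-1-C)p.
\end{equation}
As $\lambda^n>1+C$ and $\Per_h(E)\le A$, we conclude that $p=0$ and $\Per_h(E)=\Per_g(F)=A$. No competitor therefore has $h$-perimeter less than $A$, so $\Omega^-$ is isoperimetric, and hence so is $\Omega^+$. Finally, $G$ is null by \eqref{eqn: cost}, so $E=F$ up to a null set. If $\Sigma$ is uniquely minimising, the equality $\Per_g(F)=A$ then shows that $E$ is one of $\Omega^\pm$.
\end{proof}

\begin{remark}
The metrics constructed in \cite{MN26} also agree with $g$ outside $V$. We can arrange this too when $\Sigma$ is smooth and connected and $V\cong\Sigma\times(-3,3)$ is tubular, with $\Omega^-$ on the negative side. Take instead $W^-=\Sigma\times(-2,-1)$ and $W^+=\Sigma\times(1,2)$, and require $\lambda^{n+1}v>2\Vol_g(M)$ in addition to \eqref{eqn: lambda}. Choose $u-1$ supported in $V\setminus\Sigma$, and so close to $\overline W$ that $\Vol_h(M\setminus W)\le\Vol_g(M)$. Then \eqref{eqn: volume} still holds, so we may again assume $F\cap W=W^-$. The set equal to $F$ in $\Sigma\times(-2,2)$ and to $\Omega^-$ elsewhere is admissible in \eqref{eqn: local} and has $g$-perimeter at most that of $F$. Thus \eqref{eqn: chain} holds as before, and $\Omega^\pm$ are isoperimetric.
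\end{remark}

\begin{remark}
The results of \cite[Corollary 2]{MN26} and \cite{MN26b} start from volume-constrained local minimisers, and are used there to obtain isoperimetric boundaries with non-zero mean curvature. We do not treat that variant here.
\end{remark}

\section{Applications}\label{sec: applications}

Both applications in \cite{MN26} follow from Theorem \ref{thm: inflation}, the first in a stronger form.

\subsection{Topological types}\label{subsec: topology}

The next result is \cite[Theorem 2]{MN26} with the conformal class prescribed. The proof there obtains local minimisation from strict stability and a theorem of White \cite{W94}. We use instead the local calibration and conformal factor of Zhang \cite[Section 3]{Z17}, written in codimension one.

\begin{theorem}\label{thm: conformal classes}
Let $\Sigma$ be a smooth separating hypersurface in $(M,g)$. Then there is a metric, $h$, conformal to $g$ and inducing the same metric on $\Sigma$, for which $\Sigma$ bounds an isoperimetric region. Up to null sets and complements, it is the only isoperimetric region of its volume.
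\end{theorem}

\begin{proof}
Use normal coordinates $(x,t)$ on a small tubular neighbourhood $V=\Sigma\times(-\varepsilon,\varepsilon)$, with $t<0$ in $\Omega^-$. Write $dV_g=J\,d\mathcal{H}^n_g(x)\,dt$, so that $J=1$ on $\Sigma$ and the vector field $Y=J^{-1}\partial_t$ is divergence-free. For $\varepsilon$ small there is a smooth $w>0$ on $M$ with $w^n=(1+t^2)/J$ on $V$, and we set $\tilde g=w^2g$. If $F$ agrees with $\Omega^-$ outside a compact subset of $V$, then the divergence theorem shows that $Y$ has the same flux through $\partial^*F$ as through $\Sigma$. Hence
\[
\Per_{\tilde g}(F)=\int_{\partial^*F}(1+t^2)|Y|_g\,d\mathcal{H}^n_g\ge\int_{\partial^*F}g(Y,\nu_F)\,d\mathcal{H}^n_g=\mathcal{H}^n_g(\Sigma)=\Per_{\tilde g}(\Omega^-).
\]
Equality forces $t=0$ almost everywhere on $\partial^*F$. In that case $1_F$ is almost everywhere constant on each of $\Omega^\pm$, and so $F=\Omega^-$ up to a null set. Thus $\Sigma$ is uniquely minimising in $(V,\tilde g)$, and we apply Theorem \ref{thm: inflation} to $\tilde g$.
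\end{proof}

\subsection{Singular sets}\label{subsec: singular sets}

Let $\mathbf{C}\subset\mathbb{R}^{n+1}$ be a strictly stable, strictly minimising hypercone with an isolated singularity. As recalled in \cite[Subsection 3.2]{MN26}, Smale \cite[Section 3]{S99} constructed a metric on $\mathbb{S}^{n+1}$ for which the separating hypersurface $(\mathbf{C}\times\mathbb{R})\cap\mathbb{S}^{n+1}$ is uniquely homologically area-minimising in a neighbourhood. By Theorem \ref{thm: inflation}, it becomes an isoperimetric boundary after a conformal change which is trivial near the hypersurface and is multiplication by a large constant outside that neighbourhood. Morgan's claim, first verified in \cite{MN26} by stretching, therefore holds for the very kind of metric he proposed.

\bigskip

Likewise, the proof of \cite[Theorem 3]{MN26} uses \cite{S00} to build separating hypersurfaces with prescribed higher-dimensional singular sets, each uniquely homologically area-minimising in a neighbourhood in an oriented manifold. Theorem \ref{thm: inflation} can replace the last step of that proof, with no need to examine the topology of the neighbourhood. Since $h=g$ near $\Sigma$, the prescribed product structure around the singular set is preserved.

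\begin{thebibliography}{MN26b}

\bibitem[AFP00]{AFP00}
L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of Bounded Variation and Free Discontinuity Problems}.
Oxford University Press, 2000.

\bibitem[BM69]{BM69}
Yu.~D.~Burago and V.~G.~Maz'ya.
\emph{Potential Theory and Function Theory for Irregular Regions}.
Consultants Bureau, New York, 1969.

\bibitem[MN26]{MN26}
K.~Marshall-Stevens and G.~Niu.
Isoperimetry by stretching.
arXiv:2603.12363, 2026.

\bibitem[MN26b]{MN26b}
K.~Marshall-Stevens and G.~Niu.
Isoperimetry of singular CMC hypersurfaces.
arXiv:2610.13423, 2026.

\bibitem[Mor16]{M16}
F.~Morgan.
\emph{Geometric Measure Theory: A Beginner's Guide}.
Academic Press, fifth edition, 2016.

\bibitem[Niu24]{N24}
G.~Niu.
Existence of singular isoperimetric regions.
arXiv:2302.06910.

\bibitem[Sma99]{S99}
N.~Smale.
Singular homologically area minimizing surfaces of codimension one in Riemannian manifolds.
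\emph{Invent. Math.}, 135:145--183, 1999.

\bibitem[Sma00]{S00}
N.~Smale.
A construction of homologically area minimizing hypersurfaces with higher dimensional singular sets.
\emph{Trans. Amer. Math. Soc.}, 352:2319--2330, 2000.

\bibitem[Whi94]{W94}
B.~White.
A strong minimax property of nondegenerate minimal submanifolds.
\emph{J. Reine Angew. Math.}, 457:203--218, 1994.

\bibitem[Zha17]{Z17}
Y.~Zhang.
On extending calibration pairs.
\emph{Adv. Math.}, 308:645--670, 2017.

\end{thebibliography}

\end{document}
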